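\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wt}{\widetilde}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
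\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Double coset zeta functions]
{Double coset zeta functions\\ of $p$-adic analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The double coset zeta function of a totally disconnected group counts
the double cosets of a compact open subgroup according to their volume.
Castellano, Chinello and Weigel asked whether it continues
meromorphically to the plane when the group is $p$-adic analytic. We show
that the answer is negative, even for unimodular linear groups of type
$F_n$ with $n$ arbitrarily large, and for every choice of the compact
open subgroup. We also show that the answer is positive for algebraic
groups, and that a group to which the question applies is an extension
of a semisimple group by a compact one as soon as its locally elliptic
radical is compact.
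\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\noindent{\bf The double coset zeta function.}
Let $G$ be a totally disconnected locally compact group, let $O\subset G$
be a compact open subgroup, and for $g\in G$ set $n_O(g):=|OgO/O|$. One
says that $G$ has the {\em double coset property} if $n_O$ takes each
value on only finitely many double cosets. In this case Castellano,
Chinello and Weigel \cite{CCW} attach to the pair $(G,O)$ the Dirichlet
series
\[
\zeta_{G,O}(s):=\sum_{OgO\in O\backslash G/O}n_O(g)^{-s}.
\]

The interest of this series comes from its relation to the
Euler--Poincar\'e characteristic. Suppose that $G$ acts properly and
Weyl-transitively on a locally finite building of uniform thickness, and
that $O$ is the stabilizer of a spherical residue. Then, by
\cite[Theorem E]{CCW}, the series continues meromorphically to the plane,
and $\zeta_{G,O}(-1)^{-1}$ is the Euler--Poincar\'e characteristic of $G$,
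computed with the Haar measure that gives $O$ volume one. By
\cite[Theorem F]{CCW}, the same holds for the pro-$p$ radicals of
parahoric subgroups in simple simply connected Chevalley groups over local
fields.

For a general pair $(G,O)$, the value at $-1$ has a meaning only after the
series has been continued. Question H of \cite{CCW} asks whether
$\zeta_{G,O}$ always defines a meromorphic function on $\mathbb{C}$ when
$G$ is a $p$-adic analytic group with the double coset property. The goal
of this note is to answer this question.

\vskip 8truept\noindent{\bf The counterexamples.}
For every prime $p$ and every $k\geq 2$ we construct a closed unimodular
subgroup $G_k\subset\GL_3(\Qp)^k$, which has the double coset property and
is of type $F_{k-1}$. In particular, $G_k$ is compactly generated, and it
is compactly presented when $k\geq 3$. Our main result
(Theorem~\ref{T:main}) says that for {\em every} compact open subgroup
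$O\subset G_k$ the series $\zeta_{G_k,O}$ converges for $\Re s>2$ and
satisfies
\begin{equation}\label{Eq:main}
\zeta_{G_k,O}(s)\asymp (s-2)^{-2k+\frac32}\qquad(2<s\leq 3).
\end{equation}
The exponent is not an integer, so $\zeta_{G_k,O}$ is not meromorphic at
$s=2$.

Without linearity the failure can be more drastic. We give a compactly
generated $p$-adic analytic group with Lie algebra $\mathfrak{sl}_2$ and
the double coset property, whose zeta functions converge nowhere
(Proposition~\ref{P:nowhere}).

\vskip 8truept\noindent{\bf Positive results.}
If $G$ is the group of $\Qp$-points of a linear algebraic group, reductive
or not, and has the double coset property, then $\zeta_{G,O}$ is
meromorphic on $\mathbb{C}$ for every $O$ (Theorem~\ref{T:alg}).

Next, let $G$ be any $p$-adic analytic group with the double coset
property, and let $R(G)$ be its locally elliptic radical. We show that if
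$R(G)$ is compact, then $G/R(G)$ is a subgroup of finite index in the
automorphism group of a semisimple Lie algebra. It follows that
$\zeta_{G,O}$ is meromorphic for every $O\supset R(G)$
(Theorem~\ref{T:str}). This applies, for example, to unimodular groups
acting properly and cocompactly on CAT(0) complexes.

\vskip 8truept\noindent{\bf Our approach.}
An infinite discrete group never has the double coset property. However,
let $\Gm$ be a discrete group of automorphisms of a $p$-adic vector space
$V$, and let $Z$ be a compact group of automorphisms which commutes with
$\Gm$ and has large orbits. Then $V\rtimes(Z\times\Gm)$ can have this
property, and its zeta function is an elementary factor times a
Poincar\'e series of $\Gm$.

We build $\Gm$ from the kernel of a homomorphism from a product of $k$
free groups onto $\Z$. The condition of lying in this kernel contributes
the square root in \eqref{Eq:main}. To obtain the finiteness properties,
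we also let a free abelian group of rank $k-1$ act on $V$ by dilations.
The order of growth of $\zeta_{G,O}$ along the real axis does not depend
on $O$, so a single computation covers all compact open subgroups.

\vskip 8truept\noindent{\bf Remark.}
Two refinements of the question are not decided here. We do not know
whether there is a counterexample of type $FP$, that is, one for which the
Euler--Poincar\'e characteristic of \cite{CCW} is defined. Also,
Theorem~\ref{T:str} says nothing about subgroups $O$ which do not contain
$R(G)$.

\vskip 8truept\noindent{\bf Plan of the paper.}
Section 1 collects general facts about the function $n_O$ and about
finiteness properties. In Section 2 we construct the groups $G_k$, prove
\eqref{Eq:main}, and give the second counterexample. The positive results
are proved in Section 3.

\vskip 8truept\noindent{\bf Conventions.}
(a) We set $\N:=\{0,1,2,\ldots\}$. For positive quantities $f$ and $g$, we
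write $f\asymp g$ if $f/g$ is bounded from above and from below by
positive constants. These constants may depend on $p$, on $k$ and on the
groups involved.

(b) A $p$-adic analytic group is a finite-dimensional Lie group over
$\Qp$. We do not assume that it is compact or linear.

\vskip 8truept\noindent{\bf Related works.}
The idea of relating the Euler--Poincar\'e characteristic of a totally
disconnected group to a zeta value appears in \cite[Remark 7.4]{CW}. Double
coset zeta functions of groups acting on trees were studied by Marchionna
\cite{Ma}.

The kernels used in our construction are the groups of Stallings \cite{St}
and Bieri \cite{Bi}. We treat them by the Morse theory of Bestvina--Brady
\cite{BB}. Level sets in products of trees were used to determine
finiteness properties of soluble groups by Bux \cite{Bux}. Half-integral
exponents are familiar from counting geodesics in a homology class
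(Phillips--Sarnak \cite{PS}, Katsuda--Sunada \cite{KS}), and
Proposition~\ref{P:count} is an elementary instance of their method.

The use of definability to prove rationality is due to Denef \cite{De},
and was applied to compact $p$-adic analytic groups by du Sautoy
\cite{dS}. We use the version of Hrushovski--Martin--Rideau \cite{HMR}.
The proof of Theorem~\ref{T:str} is close to the analysis of $p$-adic Lie
groups with the Howe--Moore property in \cite{CCLTV}.

\section{Preliminaries}

\subsection{The index function}

\begin{Emp}\label{E:index}
{\bf Notation.} Let $G$ be a totally disconnected locally compact group,
and let $O\subset G$ be a compact open subgroup.

(a) We denote by $\mu_O$ the left Haar measure with $\mu_O(O)=1$. Then
\[
n_O(g)=\mu_O(OgO)=[O:O\cap gOg^{-1}]
\]
is the cardinality of the $O$-orbit of the point $gO\in G/O$.

(b) The double coset property means that each set $\{g:n_O(g)\leq c\}$ is
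compact. For real $s$ we have the following equality in $(0,\infty]$:
\[
\zeta_{G,O}(s)=\int_G n_O(g)^{-s-1}d\mu_O(g).
\]

(c) If $K\subset O$ is a compact normal subgroup of $G$, then
$n_{O/K}(gK)=n_O(g)$. Hence $G/K$ has the double coset property if $G$
does, and $\zeta_{G/K,O/K}=\zeta_{G,O}$.
\end{Emp}

The independence assertion in part (a) of the next lemma is contained in
\cite{CCW}.

\begin{Lem}\label{L:comm}
Let $O$ and $O'$ be compact open subgroups of $G$.

(a) We have $n_O\asymp n_{O'}$. In particular, the double coset property
does not depend on $O$.

(b) When $s$ ranges over a bounded subset of $\R$, we have
$\zeta_{G,O}(s)\asymp\zeta_{G,O'}(s)$. In particular, the two sides are
finite for the same $s$.

(c) If $G$ has the double coset property, then the normalizer of $O$ is
compact.
\end{Lem}

\begin{proof}
Comparing both groups with $O\cap O'$, we may assume that $O'\subset O$.
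Set $m:=[O:O']$. Then $n_{O'}(g)\leq\mu_{O'}(OgO)=m\,n_O(g)$ and
$n_O(g)\leq[O:O'\cap gO'g^{-1}]=m\,n_{O'}(g)$. This proves (a), and (b)
follows from (a) and \ref{E:index} (b). Finally, the normalizer of $O$ is
an open subgroup on which $n_O=1$, which gives (c).
\end{proof}

\subsection{Finiteness properties}

\begin{Emp}\label{E:fn}
{\bf Groups of type $F_n$.} A totally disconnected locally compact group
is {\em of type $F_n$} if it acts on a contractible CW-complex with
compact open cell stabilizers and finitely many orbits of cells of
dimension at most $n$. Type $F_1$ is equivalent to compact generation, and
type $F_2$ to compact presentability. We use the following two facts (see
\cite{CC}).

(a) A group which acts on an $(n-1)$-connected complex with compact open
cell stabilizers and finitely many orbits of cells is of type $F_n$.

(b) If $N\subset G$ is a closed normal subgroup, and both $N$ and $G/N$
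are of type $F_n$, then so is $G$.
\end{Emp}

\begin{Emp}\label{E:height}
{\bf Height functions.} By a {\em height function} on a locally finite
tree $\mathcal T$ we mean a map $h:\mathcal T\to\R$ with the following
properties: $h$ sends vertices to integers, it maps every edge affinely
onto an interval of length one, and every vertex has both a higher and a
lower neighbor. For $k\geq 2$ we set
\[
X_k(\mathcal T,h):=\{(x_1,\ldots,x_k)\in\mathcal T^k:
h(x_1)+\ldots+h(x_k)=0\}.
\]
This is a locally finite polyhedral complex, whose cells are slices of the
cubes of $\mathcal T^k$. Its vertices are the vertices of $\mathcal T^k$
of total height zero.
\end{Emp}

\begin{Lem}\label{L:level}
The complex $X_k(\mathcal T,h)$ is $(k-2)$-connected.
\end{Lem}

\begin{proof}
The total height is a Morse function on the cube complex $\mathcal T^k$ in
the sense of \cite{BB}. The ascending and the descending link of every
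vertex are joins of $k$ non-empty discrete sets, so they are
$(k-2)$-connected. By the Morse lemma \cite[Section 2]{BB}, the space
$\mathcal T^k$ is obtained from $X_k(\mathcal T,h)$, up to homotopy, by
successively coning off such links. Hence the pair
$(\mathcal T^k,X_k(\mathcal T,h))$ is $(k-1)$-connected. Since
$\mathcal T^k$ is contractible, the assertion follows.
\end{proof}

\section{Groups without meromorphic continuation}

\subsection{Construction}

\begin{Emp}\label{E:tree}
{\bf Notation.} (a) Set $L:=\Zp^2$. Let $T$ be the Bruhat--Tits tree of
$\SL_2(\Qp)$, and let $o\in T$ be the class of $L$ (see
\cite[Chapter II]{Se}). The tree $T$ is $(p+1)$-regular. The group
$\SL_2(\Qp)$ preserves the parity of vertices and is transitive on edges.

(b) For $\gm\in\SL_2(\Qp)$ we define $d(\gm)\in\N$ by the condition
\[
\gm\in\SL_2(\Zp)\,\diag(p^{d(\gm)},p^{-d(\gm)})\,\SL_2(\Zp).
\]
The distance from $o$ to $\gm o$ equals $2d(\gm)$.

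(c) Let $Y$ be the graph with two vertices $y,y'$ and $p+1$ edges
$e_0,\ldots,e_p$ joining them. The group $F:=\pi_1(Y,y)$ is free on
$f_1,\ldots,f_p$, where $f_i$ is the loop which leaves $y$ along $e_i$ and
returns along $e_0$. It acts on the universal cover $\wt Y$, whose base
point we denote by $\wt y$.

(d) Let $\phi:F\to\Z$ be the homomorphism with $\phi(f_1)=1$ and
$\phi(f_i)=0$ for $i>1$. It counts, with signs, the passages of a loop
through $e_1$.
\end{Emp}

\begin{Lem}\label{L:free}
There exist a homomorphism $F\to\SL_2(\Qp)$ and an $F$-equivariant
isomorphism $\wt Y\to T$ which sends $\wt y$ to $o$.
\end{Lem}

\begin{proof}
Let $\wt y'$ be the neighbor of $\wt y$ along the lift of $e_0$. The other
neighbors of $\wt y$ are the vertices $f_i\wt y'$, and the other neighbors
of $\wt y'$ are the vertices $f_i^{-1}\wt y$.

Fix a neighbor $o'$ of $o$. Let $x_1,\ldots,x_p$ be the other neighbors of
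$o$, and let $x'_1,\ldots,x'_p$ be the other neighbors of $o'$. By
\ref{E:tree} (a), there exist $\gm_i\in\SL_2(\Qp)$ such that $\gm_ix'_i=o$
and $\gm_io'=x_i$. Send $f_i$ to $\gm_i$. Since $F$ acts freely on the
vertices of $\wt Y$ with two orbits, there is a unique equivariant map on
vertices with $\wt y\mapsto o$ and $\wt y'\mapsto o'$. It maps the
neighbors of $\wt y$ bijectively to those of $o$, and the neighbors of
$\wt y'$ bijectively to those of $o'$. Thus it is a covering of one tree
by another, hence an isomorphism.
\end{proof}

From now on we view $F$ as a subgroup of $\SL_2(\Qp)$. Since it acts
freely on $T$, it maps isomorphically onto a discrete subgroup of
$\PGL_2(\Qp)$. Therefore $\Qp^\times\times F$ is a closed subgroup of
$\GL_2(\Qp)$.

\begin{Emp}\label{E:group}
{\bf The group $G_k$.} Fix $k\geq 2$.

(a) Set $V:=(\Qp^2)^k$ and $Z:=(\Zp^\times)^k$, and consider the discrete
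groups
\[
D:=\Big\{h\in\Z^k:\sum_ih_i=0\Big\},\qquad
E:=\Big\{\gm\in F^k:\sum_i\phi(\gm_i)=0\Big\},\qquad \Gm:=D\times E.
\]

(b) We let $(z,h,\gm)\in Z\times\Gm$ act on the $i$-th factor of $V$ by
the matrix $z_ip^{h_i}\gm_i$, and set
\[
G_k:=V\rtimes(Z\times\Gm).
\]
This is a closed subgroup of $(\Qp^2\rtimes\GL_2(\Qp))^k\subset\GL_3(\Qp)^k$.
It contains the compact open subgroup $O_k:=L^k\rtimes Z$, and is $p$-adic
analytic of dimension $3k$.

(c) The group $Z\times\Gm$ is unimodular, and it preserves the Haar
measure of $V$, because $\sum_ih_i=0$. Hence $G_k$ is unimodular.
\end{Emp}

The following theorem is our main result. It will be proven in subsection
\ref{SS:proof}.

\begin{Thm}\label{T:main}
(a) The group $G_k$ has the double coset property.

(b) The group $G_k$ is of type $F_{k-1}$.

(c) For every compact open subgroup $O\subset G_k$, the series
$\zeta_{G_k,O}(s)$ converges for $\Re s>2$ and satisfies \eqref{Eq:main}.
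\end{Thm}

\begin{Cor}
For every compact open subgroup $O\subset G_k$, the function
$\zeta_{G_k,O}$ has no meromorphic continuation to a neighborhood of
$s=2$. In particular, Question H of \cite{CCW} has a negative answer for
every prime $p$.
\end{Cor}

\begin{proof}
A non-zero function which is meromorphic at $2$ is asymptotic there to a
constant multiple of $(s-2)^m$ with $m\in\Z$. This contradicts
\eqref{Eq:main}.
\end{proof}

\subsection{Counting in a homology class}

\begin{Emp}
{\bf Notation.} (a) For $\bn=(n_1,\ldots,n_k)\in\N^k$ we set
$|\bn|:=\sum_in_i$ and
\[
B(\bn):=\#\{\gm\in E: d(\gm_i)\leq n_i\text{ for all }i\}.
\]

(b) For $n\in\N$ and $\theta\in[-\pi,\pi]$ we set
\[
b_n(\theta):=\sum_{\gm\in F,\ d(\gm)\leq n}e^{\sqrt{-1}\,\theta\phi(\gm)}.
\]
By the orthogonality of characters, we have
\begin{equation}\label{Eq:fourier}
B(\bn)=\frac1{2\pi}\int_{-\pi}^{\pi}
b_{n_1}(\theta)\cdots b_{n_k}(\theta)\,d\theta.
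\end{equation}
\end{Emp}

\begin{Lem}\label{L:gen}
Set $\tau(\theta):=p^2+1-2p(1-\cos\theta)$. Then
\[
\sum_{n\geq0}b_n(\theta)t^n=\frac{1+pt}{1-\tau(\theta)t+p^2t^2}.
\]
\end{Lem}

\begin{proof}
Give the edge $e_1$ the weight $e^{\sqrt{-1}\,\theta}$ when it is
traversed from $y$ to $y'$, and the inverse weight in the opposite
direction. Give all other edges weight one. Let $A_m$ be the $2\times2$
matrix of the total weights of reduced paths of length $m$ between the
vertices of $Y$. Then $A_0=1$ and
\[
A_1=\begin{pmatrix}0&w\\ \bar w&0\end{pmatrix},
\qquad\text{where } w:=p+e^{\sqrt{-1}\,\theta}.
\]
Since $Y$ is $(p+1)$-regular, we have $A_1^2=A_2+(p+1)A_0$ and
$A_1A_m=A_{m+1}+pA_{m-1}$ for $m\geq2$. These relations give
\[
\sum_{m\geq 0}A_mu^m=(1-u^2)(1-uA_1+pu^2)^{-1}.
\]

By Lemma~\ref{L:free}, the reduced loops at $y$ of length $2j$ correspond
to the elements $\gm\in F$ with $d(\gm)=j$. Taking the $(y,y)$-entry and
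setting $t=u^2$, we get
\[
\sum_{\gm\in F}e^{\sqrt{-1}\,\theta\phi(\gm)}t^{d(\gm)}
=\frac{(1-t)(1+pt)}{(1+pt)^2-|w|^2t}.
\]
It remains to divide by $1-t$ and to note that $|w|^2-2p=\tau(\theta)$.
\end{proof}

\begin{Prop}\label{P:count}
For $\bn\in\N^k$ we have $B(\bn)\asymp p^{2|\bn|}(1+|\bn|)^{-1/2}$.
\end{Prop}

\begin{proof}
Let $\la_\pm(\theta)$ be the roots of $\la^2-\tau(\theta)\la+p^2$,
labelled so that $|\la_+|\geq|\la_-|$. Set $N:=|\bn|$.

{\bf Step 1.} First we consider small $\theta$. We have $\la_+(0)=p^2$ and
$\la_-(0)=1$. Near $\theta=0$ the roots are therefore real and distinct,
and $\la_+$ is an analytic function of $\tau$ with positive derivative.
Since $\tau(\theta)=p^2+1-p\theta^2+O(\theta^4)$, there exists $c>0$ such
that
\begin{equation}\label{Eq:gauss}
\la_+(\theta)=p^2\exp(-c\theta^2+O(\theta^4)).
\end{equation}
By Lemma~\ref{L:gen}, the number $b_n(\theta)$ is real, and near
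$\theta=0$ we have
\[
b_n(\theta)\la_+(\theta)^{-n}
=c_+(\theta)+c_-(\theta)\big(\la_-(\theta)/\la_+(\theta)\big)^n
\]
with continuous functions $c_\pm$ independent of $n$. The ratio
$\la_-/\la_+$ is close to $p^{-2}<1$. So as $\theta\to0$, the right hand
side tends to $b_n(0)p^{-2n}$ uniformly in $n$. Moreover,
$b_n(0)=1+p(p^{2n}-1)/(p-1)$ lies between $p^{2n}$ and $2p^{2n}$.

Hence there exists $\theta_0>0$ such that
$b_n(\theta)\asymp\la_+(\theta)^n$ for all $n\in\N$ and
$|\theta|\leq\theta_0$. Decreasing $\theta_0$ if necessary and using
\eqref{Eq:gauss}, we get
\[
\int_{-\theta_0}^{\theta_0}\prod_ib_{n_i}(\theta)\,d\theta
\asymp\int_{-\theta_0}^{\theta_0}\la_+(\theta)^Nd\theta
\asymp p^{2N}(1+N)^{-1/2}.
\]

{\bf Step 2.} Now let $\theta_0\leq|\theta|\leq\pi$. Then
$-2p<\tau(\theta)<p^2+1$. If $|\tau|\leq2p$, both roots have absolute
value $p$. If $2p<\tau<p^2+1$, they are positive and less than $p^2$. By
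continuity, $|\la_+(\theta)|$ is bounded on our range by a constant less
than $p^2$. Lemma~\ref{L:gen} gives
$|b_n(\theta)|\leq(p+1)(n+1)|\la_+(\theta)|^n$. So there exists $\eta<1$
such that this range contributes $O(\eta^Np^{2N})$ to \eqref{Eq:fourier}.

Steps 1 and 2 prove the assertion for all large $N$. Only finitely many
$\bn$ remain, and for them it suffices to note that $B(\bn)\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{SS:proof}

\begin{Emp}
{\bf Notation.} (a) For $x=(h,\gm)\in\Gm$ we set
\[
\ell(x):=\sum_{i=1}^k\max(|h_i|,d(\gm_i)).
\]
Each set $\{x:\ell(x)\leq c\}$ is finite, so we can form the power series
$P(t):=\sum_{x\in\Gm}t^{\ell(x)}$.

(b) Consider the action of $\Zp^\times$ on $(\Qp/\Zp)^2$ by scalars. For
$j\geq1$, the elements of order $p^j$ form $(p+1)p^{j-1}$ orbits, each of
cardinality $(p-1)p^{j-1}$. In particular, there are finitely many orbits
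of each cardinality. Summing over all orbits $\omega$, we get for
$\Re s>1$
\[
\xi(s):=\sum_\omega|\omega|^{-s}=1+\frac{(p+1)(p-1)^{-s}}{1-p^{1-s}}.
\]
\end{Emp}

\begin{Lem}\label{L:factor}
The group $G_k$ has the double coset property, and we have an equality of
Dirichlet series $\zeta_{G_k,O_k}(s)=\xi(s)^kP(p^{-s})$.
\end{Lem}

\begin{proof}
The set $G_k/O_k$ is the disjoint union, over $x\in\Gm$, of the sets
$V/xL^k$. Since $Z$ commutes with $\Gm$, the group $O_k$ preserves each of
them, and $(w,z)\in O_k$ acts by $v\mapsto zv+w$. Hence the $O_k$-orbits
in $V/xL^k$ are the preimages of the $Z$-orbits in $V/(L^k+xL^k)$.

The lattice $L^k+xL^k$ is a product of $k$ lattices in $\Qp^2$. Therefore,
as a $Z$-set, $V/(L^k+xL^k)$ is a product of $k$ copies of the
$\Zp^\times$-set $(\Qp/\Zp)^2$. Each fiber of the projection
$V/xL^k\to V/(L^k+xL^k)$ has $[L^k:L^k\cap xL^k]$ elements.

Let $x=(h,\gm)$ and $d_i:=d(\gm_i)$. The elementary divisors of
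$p^{h_i}\gm_i$ are $p^{h_i\pm d_i}$. So the index of
$L\cap p^{h_i}\gm_iL$ in $L$ is $p$ to the power
\[
\max(h_i+d_i,0)+\max(h_i-d_i,0)=h_i+\max(|h_i|,d_i).
\]
As $\sum_ih_i=0$, we conclude that $[L^k:L^k\cap xL^k]=p^{\ell(x)}$.

Thus the double cosets of $O_k$ are indexed by tuples
$(x,\omega_1,\ldots,\omega_k)$, where $x\in\Gm$ and each $\omega_i$ is a
$\Zp^\times$-orbit in $(\Qp/\Zp)^2$. The value of $n_{O_k}$ on such a
double coset is $p^{\ell(x)}\prod_i|\omega_i|$. Both assertions follow.
\end{proof}

\begin{Lem}\label{L:asym}
The series $P(t)$ converges for $|t|<p^{-2}$, and for
$p^{-3}\leq t<p^{-2}$ we have $P(t)\asymp(1-p^2t)^{-2k+\frac32}$.
\end{Lem}

\begin{proof}
Set $C(\bn):=\#\{h\in D:|h_i|\leq n_i\text{ for all }i\}$. Applying the
identity $t^m=(1-t)\sum_{n\geq m}t^n$ to each summand of $\ell(x)$, we get
\[
P(t)=(1-t)^k\sum_{\bn\in\N^k}B(\bn)C(\bn)t^{|\bn|}.
\]

We claim that $\sum_{|\bn|=N}C(\bn)\asymp(1+N)^{2k-2}$. The sum has at
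most $(N+1)^{k-1}$ terms, and each of them is at most $(2N+1)^{k-1}$. For
the lower bound we may assume that $N$ is large, since $C(\bn)\geq1$. The
number of $\bn$ with $|\bn|=N$ and all $n_i\geq N/2k$ is then
$\asymp N^{k-1}$. For such $\bn$, every choice of $h_1,\ldots,h_{k-1}$
with $|h_i|\leq N/2k^2$ extends to an element of $D$ counted by $C(\bn)$.
This proves the claim.

Combining the claim with Proposition~\ref{P:count}, we obtain
\[
P(t)\asymp\sum_{N\geq0}(1+N)^{2k-\frac52}(p^2t)^N
\asymp(1-p^2t)^{-2k+\frac32}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (a) is contained in Lemma~\ref{L:factor}. Since $\xi(s)\asymp1$ for
$2\leq s\leq3$, Lemmas \ref{L:factor} and \ref{L:asym} give (c) for
$O=O_k$. The general case of (c) follows by Lemma~\ref{L:comm} (b).

It remains to show (b). The subgroup $N_k:=V\rtimes(Z\times D)$ is open
and normal in $G_k$, with quotient $E$. By \ref{E:fn} (b), it suffices to
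show that $N_k$ and $E$ are of type $F_{k-1}$.

Let $\mathcal T$ be the tree whose vertices are the balls
$v+p^mL\subset\Qp^2$, where a ball of the form $v+p^mL$ is joined to the
$p^2$ balls of the form $v'+p^{m+1}L$ inside it. The rule
$h(v+p^mL):=m$ defines a height function. The group $N_k$ acts on
$X_k(\mathcal T,h)$. It is transitive on vertices, and the stabilizer of
$(L,\ldots,L)$ is $O_k$. As the complex is locally finite, the cell
stabilizers are compact and open, and there are finitely many orbits of
cells. So $N_k$ is of type $F_{k-1}$ by Lemma~\ref{L:level} and
\ref{E:fn} (a).

Next, let $\mathcal T'$ be the Cayley tree of $F$ with respect to the
basis $f_1,f_2f_1,\ldots,f_pf_1$. The homomorphism $\phi$ equals $1$ on
this basis, so it extends to a height function on $\mathcal T'$. The group
$E$ acts on $X_k(\mathcal T',\phi)$, simply transitively on vertices, and
we conclude in the same way.
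\end{proof}

\subsection{A series which converges nowhere}

\begin{Emp}
{\bf Notation.} Let $M$ be the discrete group of locally constant
functions $\mathbb{P}^1(\Qp)\to\Z/2\Z$, and set
$G:=M\rtimes\SL_2(\Qp)$. Every element of $M$ has an open stabilizer. So
$G$ is a unimodular $p$-adic analytic group, in which $O:=\SL_2(\Zp)$ is a
compact open subgroup.
\end{Emp}

\begin{Prop}\label{P:nowhere}
The group $G$ is compactly generated and has the double coset property.
For every compact open subgroup $O'\subset G$, the series
$\zeta_{G,O'}(s)$ diverges for all $s\in\mathbb{C}$.
\end{Prop}

\begin{proof}
Identify $\mathbb{P}^1(\Qp)$ with the set of ends of $T$. The group $M$ is
generated by the characteristic functions of the sets of ends of
half-trees, and these functions form two $\SL_2(\Qp)$-orbits. Hence $G$ is
compactly generated.

We have $G/O=M\times(\SL_2(\Qp)/O)$, with the diagonal action of $O$.
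Suppose that the orbit of $(m,gO)$ has at most $c$ elements. Then $d(g)$
is bounded, which leaves finitely many possibilities for $gO$. Also $m$ is
fixed by an open subgroup of $O$ of index at most $c$. There are finitely
many such subgroups, because $O$ is topologically finitely generated. Each
of them has finitely many orbits on $\mathbb{P}^1(\Qp)$, so it fixes
finitely many elements of $M$. This proves the double coset property.

The principal congruence subgroup of level $p^j$ has index at most
$p^{3j}$ in $O$, and it has at least $p^j$ orbits on $\mathbb{P}^1(\Qp)$.
So there are at least $2^{p^j}$ cosets $mO$ with $m\in M$ and
$n_O(m)\leq p^{3j}$. By \ref{E:index} (b), for real $s\geq0$ we get
$\zeta_{G,O}(s)\geq2^{p^j}p^{-3j(s+1)}$ for all $j$, hence
$\zeta_{G,O}(s)=\infty$. By Lemma~\ref{L:comm} (b), the same holds for
$O'$. Finally, a Dirichlet series which converges at one point converges
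for all large real $s$.
\end{proof}

\section{Groups with rational zeta function}

\subsection{Algebraic groups}

\begin{Emp}\label{E:def}
{\bf Definability.} (a) We say that a Dirichlet series is {\em rational}
if it converges in a half-plane and is equal there to a finite sum
$\sum_cc^{-s}R_c(p^{-s})$, with $c\in\Q_{>0}$ and $R_c\in\Q(t)$. Such a
series defines a meromorphic function on $\mathbb{C}$.

(b) By a {\em definable} set we mean a set which is first-order definable,
with parameters, in the valued field $\Qp$ with its value group $\Z$. The
definable subsets of $\Qp^m$ are the semi-algebraic ones.

(c) We use the following theorem of Hrushovski--Martin--Rideau (see
\cite{HMR}, including the appendix by Cluckers). Let $(X_i)_{i\in\N}$ be a
definable family of subsets of $\Qp^m$, and let $(E_i)_{i\in\N}$ be a
definable family of equivalence relations on them. If each $X_i/E_i$ is
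finite, then $\sum_i|X_i/E_i|\,t^i\in\Q(t)$.
\end{Emp}

\begin{Thm}\label{T:alg}
Let $\mathbf G$ be a linear algebraic group over $\Qp$, and let
$G\subset\mathbf G(\Qp)$ be a definable open subgroup, for example
$G=\mathbf G(\Qp)$. If $G$ has the double coset property, then
$\zeta_{G,O}$ is rational for every compact open subgroup $O\subset G$.
\end{Thm}

\begin{proof}
Choose an embedding $\mathbf G\subset\GL_m$ such that
$O\subset\GL_m(\Zp)$, and let $\fg\subset M_m(\Qp)$ be the Lie algebra of
$\mathbf G$. For $j\geq2$, the exponential is a bijective isometry
$p^jM_m(\Zp)\to1+p^jM_m(\Zp)$. Set
\[
U:=\mathbf G(\Qp)\cap(1+p^jM_m(\Zp)),\qquad \fl:=\fg\cap p^jM_m(\Zp),
\]
and fix $j$ so large that $U\subset O$ and $U=\exp\fl$. Then $U$ is a
definable open normal subgroup of $O$. In particular, $O$ is definable.

{\bf Step 1.} First we compute $n_U$. The balls in $U$ and in $\fl$ are
cosets of subgroups, so in each of the two spaces all balls of a given
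radius have the same Haar measure. Hence the isometry $\exp:\fl\to U$
identifies the normalized Haar measures. The series $\exp$ and $\log$
commute with conjugation, so $U\cap gUg^{-1}=\exp(\fl\cap\Ad(g)\fl)$.
Therefore
\[
n_U(g)=[\fl:\fl\cap\Ad(g)\fl]=:p^{v(g)}.
\]
By the theory of elementary divisors, $p^{v(g)}$ is the maximum of $1$ and
the absolute values of all minors of the matrix of $\Ad(g)^{-1}$ in a
basis of $\fl$. So the function $v:G\to\N$ is definable.

{\bf Step 2.} Next we pass from $U$ to $O$. The finite group $(O/U)^2$
acts on $U\backslash G/U$, and $OgO$ is the union of the double cosets in
the orbit of $UgU$. All of them have the same measure. Denoting their
number by $r(g)$, we get
\[
n_O(g)=\frac{r(g)}{[O:U]}\,p^{v(g)}.
\]
Let $o_1$ and $o_2$ run over a set of representatives of $O/U$. The number
$r(g)\leq[O:U]^2$ is determined by the set of pairs $(o_1,o_2)$ such that
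$o_1go_2^{-1}\in UgU$. Each of these conditions on $g$ is definable, so
the level sets of $r$ are definable.

{\bf Step 3.} For fixed $r$, the sets $X_{r,i}:=\{g\in G:r(g)=r,\ v(g)=i\}$
form a definable family. They are unions of double cosets of $O$, and the
relation $g'\in OgO$ is definable. The number $a_{r,i}$ of double cosets
in $X_{r,i}$ is finite by the double coset property. By \ref{E:def} (c),
each series $R_r(t):=\sum_ia_{r,i}t^i$ lies in $\Q(t)$, and so has a
positive radius of convergence. Since
\[
\zeta_{G,O}(s)=\sum_{r=1}^{[O:U]^2}
\Big(\frac{r}{[O:U]}\Big)^{-s}R_r(p^{-s}),
\]
the proof is complete.
\end{proof}

\subsection{Groups with compact radical}

\begin{Emp}\label{E:rad}
{\bf The locally elliptic radical.} A locally compact group is {\em
locally elliptic} if every finite subset is contained in a compact
subgroup. In this case every compact subset is contained in a compact
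subgroup as well. Every locally compact group $G$ has a largest closed
normal locally elliptic subgroup $R(G)$, and $R(G/R(G))$ is trivial. These
facts are due to Platonov (see \cite[Section 4.D]{CH}).
\end{Emp}

\begin{Thm}\label{T:str}
Let $G$ be a $p$-adic analytic group with the double coset property, and
assume that $R(G)$ is compact.

(a) The Lie algebra $\mathfrak{s}$ of $G/R(G)$ is semisimple, and the
adjoint representation identifies $G/R(G)$ with a definable open subgroup
of finite index in $\Aut(\mathfrak{s})$.

(b) The series $\zeta_{G,O}$ is rational for every compact open subgroup
$O\supset R(G)$.
\end{Thm}

\begin{Cor}
Let $G$ be a unimodular $p$-adic analytic group with the double coset
property. Assume that $G$ acts on a CW-complex with compact open cell
stabilizers and finitely many orbits of cells, and that every compact open
subgroup fixes a point. Then $R(G)$ is compact, so the conclusions of
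Theorem~\ref{T:str} hold.
\end{Cor}

\begin{proof}
Every compact open subgroup lies in a cell stabilizer, and the cell
stabilizers form finitely many conjugacy classes. Since $G$ is unimodular,
the measures of its compact open subgroups are bounded.

Fix a compact open subgroup $O$. Every finite subset of $R(G)$ lies in a
compact subset which is stable under conjugation by $O$. By \ref{E:rad},
it lies in a compact subgroup $K\subset R(G)$ normalized by $O$. Then $KO$
is a compact open subgroup, so the index $[KO:O]$ is bounded independently
of the finite subset. Thus $O$ has finite index in $R(G)O$, and $R(G)$ is
compact.
\end{proof}

The fixed point assumption holds for actions on complete CAT(0) complexes.
In the proof of Theorem~\ref{T:str}, the double coset property enters part
(a) only through the following lemma.

\begin{Lem}\label{L:ell}
Let $G$ be a $p$-adic analytic group with the double coset property and
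Lie algebra $\fg$. For every closed locally elliptic subgroup
$H\subset\GL(\fg)$, the subgroup $\Ad^{-1}(H)\subset G$ is locally
elliptic.
\end{Lem}

\begin{proof}
Let $g_1,\ldots,g_m\in\Ad^{-1}(H)$. The elements $\Ad(g_i)$ lie in a
compact group, so they preserve a lattice $\fl\subset\fg$. Fix an
exponential map of $G$, defined near $0\in\fg$ (see
\cite[Chapter III]{Bou}). For large $j$, the set $U:=\exp(p^j\fl)$ is a
compact open subgroup, and $g_i\exp(x)g_i^{-1}=\exp(\Ad(g_i)x)$ for all
$i$ and all $x\in p^j\fl$. So the $g_i$ lie in the normalizer of $U$,
which is compact by Lemma~\ref{L:comm} (c).
\end{proof}

\begin{Emp}\label{E:tits}
{\bf Open subgroups of simple groups.} Let $\mathbf S$ be a $\Qp$-simple
adjoint group, and set $S:=\mathbf S(\Qp)$.

(a) If $\mathbf S$ is anisotropic, then $S$ is compact.

(b) If $\mathbf S$ is isotropic, let $S^+\subset S$ be the image of the
group of $\Qp$-points of the simply connected cover. It is definable, and
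it is open and of finite index in $S$. By the Kneser--Tits theorem of
Platonov, it is generated by unipotent elements (see \cite{PR}). By a
theorem of Tits (see \cite{Pr}), every proper open subgroup of $S^+$ is
compact.

(c) It follows that if $S$ has a non-compact open subgroup, then
$\mathbf S$ is isotropic and this subgroup contains $S^+$.
\end{Emp}

\begin{proof}[Proof of Theorem \ref{T:str}]
By \ref{E:index} (c) and \ref{E:rad}, we may replace $G$ by $G/R(G)$, and
thus assume that $R(G)=1$. Part (b) then follows from (a) and
Theorem~\ref{T:alg}, so it suffices to prove (a). Let $\fg$ be the Lie
algebra of $G$.

{\bf Step 1.} We claim that $\Ad$ is injective and that $\fg$ is
semisimple. Let $\fa\subset\fg$ be any abelian ideal which is stable under
$\Aut(\fg)$. For $x,y\in\fa$ we have $(\ad x)(\ad y)=0$. Hence
$H:=\{1+\ad x:x\in\fa\}$ is a closed subgroup of $\GL(\fg)$, isomorphic to
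a $\Qp$-vector space, and it is normalized by $\Aut(\fg)$. By
Lemma~\ref{L:ell}, the closed normal subgroup $\Ad^{-1}(H)$ of $G$ is
locally elliptic, so it is trivial.

On the other hand, this subgroup contains the kernel of $\Ad$. It also
contains $\exp x$ for all small $x\in\fa$, because
$\Ad(\exp x)=1+\ad x$. Therefore $\Ad$ is injective and $\fa=0$. If the
solvable radical of $\fg$ were non-zero, we could take for $\fa$ the last
non-zero term of its derived series. So $\fg$ is semisimple.

{\bf Step 2.} Every derivation of $\fg$ is inner, so $\Ad:G\to\Aut(\fg)$
is a local isomorphism. Being injective, it identifies $G$ with an open
subgroup of $\Aut(\fg)$. The identity component of the algebraic group of
automorphisms of $\fg$ is a product of $\Qp$-simple adjoint groups
$\mathbf S_i$. Set $S_i:=\mathbf S_i(\Qp)$. Each $G\cap S_i$ is open in
$S_i$, and in particular non-trivial.

Conjugation by $G$ permutes the groups $G\cap S_i$. So the product of
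those which are compact is a compact normal subgroup of $G$. Since
$R(G)=1$, none of them is compact. By \ref{E:tits} (c), the group $G$
contains $\prod_iS_i^+$, which is a definable subgroup of finite index in
$\Aut(\fg)$. Hence $G$ is a finite union of cosets of this subgroup, and
(a) follows.
\end{proof}

\begin{thebibliography}{CCLTV}

\bibitem[BB]{BB} M. Bestvina and N. Brady, {\em Morse theory and
finiteness properties of groups}, Invent. Math. {\bf 129} (1997),
445--470.

\bibitem[Bi]{Bi} R. Bieri, {\em Homological dimension of discrete groups},
Queen Mary College Mathematics Notes, London, 1976.

\bibitem[Bou]{Bou} N. Bourbaki, {\em Lie groups and Lie algebras, Chapters
1--3}, Springer, 1989.

\bibitem[Bux]{Bux} K.-U. Bux, {\em Finiteness properties of soluble
arithmetic groups over global function fields}, Geom. Topol. {\bf 8}
(2004), 611--644.

\bibitem[CC]{CC} I. Castellano and G. Corob Cook, {\em Finiteness
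properties of totally disconnected locally compact groups}, J. Algebra
{\bf 543} (2020), 54--97.

\bibitem[CCW]{CCW} I. Castellano, G. Chinello and Th. Weigel, {\em The
Hattori--Stallings rank, the Euler--Poincar\'e characteristic and zeta
functions of totally disconnected locally compact groups},
arXiv:2405.08105.

\bibitem[CW]{CW} I. Castellano and Th. Weigel, {\em Rational discrete
cohomology for totally disconnected locally compact groups},
arXiv:1503.02436.

\bibitem[CCLTV]{CCLTV} R. Cluckers, Y. Cornulier, N. Louvet, R. Tessera
and A. Valette, {\em The Howe--Moore property for real and $p$-adic
groups}, Math. Scand. {\bf 109} (2011), 201--224.

\bibitem[CH]{CH} Y. Cornulier and P. de la Harpe, {\em Metric geometry of
locally compact groups}, EMS Tracts in Mathematics {\bf 25}, 2016.

\bibitem[De]{De} J. Denef, {\em The rationality of the Poincar\'e series
associated to the $p$-adic points on a variety}, Invent. Math. {\bf 77}
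(1984), 1--23.

\bibitem[dS]{dS} M. du Sautoy, {\em Finitely generated groups, $p$-adic
analytic groups and Poincar\'e series}, Ann. of Math. {\bf 137} (1993),
639--670.

\bibitem[HMR]{HMR} E. Hrushovski, B. Martin and S. Rideau, {\em Definable
equivalence relations and zeta functions of groups}, with an appendix by
R. Cluckers, J. Eur. Math. Soc. {\bf 20} (2018), 2467--2537.

\bibitem[KS]{KS} A. Katsuda and T. Sunada, {\em Homology and closed
geodesics in a compact Riemann surface}, Amer. J. Math. {\bf 110} (1988),
145--155.

\bibitem[Ma]{Ma} B. Marchionna, {\em Double-coset zeta functions for
groups acting on trees}, preprint, 2024.

\bibitem[PS]{PS} R. Phillips and P. Sarnak, {\em Geodesics in homology
classes}, Duke Math. J. {\bf 55} (1987), 287--297.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, {\em Algebraic groups and
number theory}, Academic Press, 1994.

\bibitem[Pr]{Pr} G. Prasad, {\em Elementary proof of a theorem of
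Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France
{\bf 110} (1982), 197--202.

\bibitem[Se]{Se} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem[St]{St} J. Stallings, {\em A finitely presented group whose
3-dimensional integral homology is not finitely generated}, Amer. J. Math.
{\bf 85} (1963), 541--543.

\end{thebibliography}

\end{document}
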